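\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cont}{\mathfrak c}

\begin{document}

\begin{frontmatter}
\title{Condensations of metric spaces of arbitrary weight onto Banach spaces and compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osipov and Pytkeev proved that the topology of a metric space of weight $\lambda=\lambda^{\aleph_0}$ is the supremum of two Banach space topologies, and that such a space condenses onto a compact Hausdorff space. We extend the first statement to a criterion that holds for every infinite $\lambda$ in a class containing all absolute Borel spaces of weight $\lambda$. We then find the exact range of the second statement. Every complete metric space of weight $\lambda$ condenses onto a compact Hausdorff space if and only if $\lambda\geq\cont$. Every metric space of weight $\lambda$ does so if and only if $\lambda=\lambda^{\aleph_0}$. All three theorems are proved in ZFC.
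\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{condensation} is a continuous bijection. Banach's Problem 1 in the Scottish Book asks which metric spaces condense onto a compact metric space. Alexandroff's Problem asks which Hausdorff spaces condense onto a compact Hausdorff space; see \cite{bop} for its history.

Osipov and Pytkeev \cite{op} showed that, for $\lambda=\lambda^{\aleph_0}$, the topology of every metric space $X$ of weight $\lambda$ is the supremum of two topologies homeomorphic to $\ell_2(\lambda)$. They deduced that $X$ condenses onto a compact Hausdorff space.

For other weights, the closest results are the following. Pytkeev \cite{pyt} obtained compact condensations of separable absolute Borel spaces that are not $\sigma$-compact, and of complete zero-dimensional metric spaces. Medvedev (\cite[Theorem 3]{med}, as quoted in \cite{os}) showed that an absolute $\lambda$-Borel space of weight $\lambda$ condenses onto $\ell_2(\lambda)$ if it contains a closed copy of the Baire space $B(\lambda)$. Lipin and Osipov \cite{lo} showed that $X\setminus H$ has no $\sigma$-compact condensation if $X$ is a complete metric space, $H\subseteq X$ and $w(X)<|H|<\cont$.

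Our first theorem puts no restriction on $\lambda$. It concerns the co-$\lambda$-Lusin spaces defined in Section 2, which include all absolute Borel spaces of weight at most $\lambda$.

\begin{theorem}\label{A}
Let $\lambda$ be an infinite cardinal and let $(X,\tau)$ be a co-$\lambda$-Lusin space. The following are equivalent:
\begin{enumerate}
\item[(a)] some closed subspace of $X$ condenses onto $B(\lambda)$;
\item[(b)] $X$ condenses onto $\ell_2(\lambda)$;
\item[(c)] $\tau=\sup\{\tau_1,\tau_2\}$, where each $(X,\tau_i)$ is homeomorphic to $\ell_2(\lambda)$.
\end{enumerate}
\end{theorem}

If $\lambda=\lambda^{\aleph_0}$, every metric space of weight $\lambda$ is co-$\lambda$-Lusin and satisfies (a). So the main theorem of \cite{op} is a special case.

The other two theorems determine the weights for which Alexandroff's Problem has a positive answer for all complete metric spaces, and for all metric spaces.

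\begin{theorem}\label{B}
Let $\lambda$ be an infinite cardinal. Every complete metric space of weight $\lambda$ condenses onto a compact Hausdorff space if and only if $\lambda\geq\cont$.
\end{theorem}

\begin{theorem}\label{C}
Let $\lambda$ be an infinite cardinal. Every metric space of weight $\lambda$ condenses onto a compact Hausdorff space if and only if $\lambda=\lambda^{\aleph_0}$.
\end{theorem}

For Banach targets, the discrete space already shows that $\lambda=\lambda^{\aleph_0}$ is necessary. Compact spaces exist in every cardinality, so Theorem \ref{C} needs different examples.

The proof of Theorem \ref{A} develops the method of \cite{op}, which comes from \cite{pyt}. From \cite{op} we take the layers of eventually constant sequences and the use of four open sets. In Theorem \ref{B} we identify the points of a remainder with points of the space, a device due to Raukhvarger for countable remainders (see \cite{bop}). In Theorem \ref{C}, the deletion of a set of intermediate cardinality is in the spirit of \cite{lo}.

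\section{Main definitions and notation}

Metrics are denoted by $\rho$, and $w(X)$ is the weight of $X$. We write $D(\lambda)$ for the discrete space of cardinality $\lambda$, and $B(\lambda)=D(\lambda)^\omega$. The metric hedgehog with $\lambda$ spines is $J(\lambda)$. A metric space of weight at most $\lambda$ has at most $\lambda^{\aleph_0}$ points. It embeds in $J(\lambda)^\omega$ and in the unit sphere of $\ell_2(\lambda)$. For these and other standard facts see \cite{eng}. We also use three classical theorems.
\begin{itemize}
\item (Dugundji \cite{dug}) A continuous map from a closed subset of a metric space into a convex subset $Z$ of a Banach space extends to a continuous map of the whole space into $Z$.
\item (Lavrentiev, see \cite{eng}) A homeomorphism between subsets of completely metrizable spaces extends to a homeomorphism between $G_\delta$-sets.
\item (Toru\'nczyk \cite{tor}) Every infinite-dimensional Fr\'echet space of weight $\lambda$ is homeomorphic to $\ell_2(\lambda)$.
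\end{itemize}

A set is \emph{metrically discrete} if it is $\varepsilon$-separated for some $\varepsilon>0$. The union over $n$ of maximal $1/n$-separated subsets of $X$ is dense. Hence $X$ has a metrically discrete subset of infinite cardinality $\kappa$ whenever $\kappa<w(X)$, and also when $\kappa=w(X)$ has uncountable cofinality.

Call a metrizable space \emph{$\lambda$-Lusin} if some closed subset of $B(\lambda)$ condenses onto it. Call $X$ \emph{co-$\lambda$-Lusin} if it is a subspace of a completely metrizable space $\widetilde X$ of weight at most $\lambda$ such that $\widetilde X\setminus X$ is $\lambda$-Lusin.

\begin{lemma}\label{lusin}
The following metrizable spaces are $\lambda$-Lusin:
\begin{enumerate}
\item[(i)] unions of at most $\lambda$ pairwise disjoint $\lambda$-Lusin subspaces;
\item[(ii)] Borel subsets of $\lambda$-Lusin spaces;
\item[(iii)] completely metrizable spaces of weight at most $\lambda$.
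\end{enumerate}
\end{lemma}

\begin{proof}
Since $B(\lambda)\cong D(\lambda)\times B(\lambda)\cong B(\lambda)^\omega$, we get (i) and closure under countable products. Closed subspaces of $\lambda$-Lusin spaces are $\lambda$-Lusin. So are countable intersections of $\lambda$-Lusin subspaces, being diagonals of products. So are open subspaces, because an open subset of $B(\lambda)$ is a disjoint union of countably many clopen sets. Thus, in a $\lambda$-Lusin space, the sets that are $\lambda$-Lusin together with their complements form a $\sigma$-algebra containing the open sets. This gives (ii).

An interval is the disjoint union of a copy of $B(\aleph_0)$ and a countable set. By (i), $J(\lambda)$ is $\lambda$-Lusin. Hence so are the $G_\delta$-subsets of $J(\lambda)^\omega$, which gives (iii).
\end{proof}

Thus absolute Borel spaces of weight at most $\lambda$ are both $\lambda$-Lusin and co-$\lambda$-Lusin. If $w(X)=\lambda=\lambda^{\aleph_0}$, the completion of $X$ has $\lambda$ points, so $X$ is co-$\lambda$-Lusin by (i). In this case $\operatorname{cf}\lambda>\omega$, so $X$ has a metrically discrete subset of cardinality $\lambda=|B(\lambda)|$, which gives condition (a).

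\begin{lemma}\label{hole}
Let $M$ be a Borel subset of a co-$\lambda$-Lusin space $X$. If $h$ embeds $M$ in a completely metrizable space $T$ of weight at most $\lambda$, then $T\setminus h(M)$ is $\lambda$-Lusin.
\end{lemma}

\begin{proof}
Write $M=X\cap M'$ with $M'$ Borel in $\widetilde X$. Extend $h$ to a homeomorphism between $G_\delta$-sets $G\subseteq\widetilde X$ and $G'\subseteq T$. Then $T\setminus h(M)$ is the disjoint union of $T\setminus G'$ and of copies of $G\setminus M'$ and $(G\cap M')\setminus X$. Apply Lemma \ref{lusin}.
\end{proof}

\section{Proof of Theorem \ref{A}}

We construct condensations with control over one coordinate. This control will be needed again in Section 4.

\begin{proposition}\label{fill}
Let $X$ be co-$\lambda$-Lusin, let $E=\ell_2(\lambda)$, and let $b:X\to E$ be an embedding. Let $V_1,\dots,V_m$ be open subsets of $X$ with pairwise disjoint closures, and suppose that each $V_i$ contains a closed subset $F_i$ of $X$ that condenses onto $B(\lambda)$. Let $Z_1,\dots,Z_m$ be closed convex sets of weight at most $\lambda$ in a Banach space, and put $Z=\bigcup_iZ_i$. Let $p:X\to Z$ be continuous, with $p(\overline{V_i})\subseteq Z_i$ for all $i$.

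Then there is a condensation $f=(f',f'')$ of $X$ onto $Z\times E^\omega$ such that $f'(\overline{V_i})\subseteq Z_i$ for all $i$ and
\[
f(x)=\bigl(p(x),(b(x),0,0,\dots)\bigr)\quad\text{for }x\in X_0:=X\setminus\textstyle\bigcup_iV_i .
\]
\end{proposition}

\begin{proof}
Split each $F_i$ into relatively clopen sets $F_{i,n}$, $n\geq1$, each of which condenses onto $B(\lambda)$. Take a continuous $u:X\to[0,\infty)$ equal to $0$ on $X_0$ and to $n$ on every $F_{i,n}$. Put $X_n=u^{-1}([0,n])$ for $n\geq 1$. Fix an embedding $e$ of $X$ in the unit sphere of $E$, and vectors $a_n\in E$ with $\|a_n\|=n+1$.

Partition $T=Z\times E^\omega$ into the Borel sets
\[
L_n=\{(z,y)\in T: y_j=a_n\text{ for all but finitely many }j\}\quad(n\geq1)
\]
and $L_0=T\setminus\bigcup_{n\geq1}L_n$.

We define $f$ continuously on $X_0,X_1,\dots$ in turn, keeping $f'(X_n\cap\overline{V_i})\subseteq Z_i$. We also define sets $G_n\subseteq X_n$ such that $f$ maps $G_n$ injectively into $L_n$ and $L_n\setminus f(G_n)$ is $\lambda$-Lusin. On $G_0=X_0$ the map is prescribed. It is an embedding into $L_0$, so Lemma \ref{hole} applies.

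\medskip
\emph{Construction of $f$ on $X_n$, $n\geq1$.}
Split $L_{n-1}\setminus f(G_{n-1})$ into $m$ relatively Borel parts, the $i$th lying in $Z_i\times E^\omega$. The $i$th part is $\lambda$-Lusin, so a closed subset of $F_{i,n}$ condenses onto it. Together these maps define $f$ on a closed set $H_n\subseteq X_n\setminus X_{n-1}$ as a condensation onto $L_{n-1}\setminus f(G_{n-1})$.

Now $f$ is continuous on the nonempty closed set $C=X_{n-1}\cup H_n$. Put $G_n=X_n\setminus C$. For each $i$, extend $f'|_{C\cap\overline{V_i}}$ to a continuous map $X_n\cap\overline{V_i}\to Z_i$. This defines $f'$ continuously on $X_n$.

Let $g_j:X_n\to E$ be a continuous extension of the $j$th coordinate of $f''|_C$. For $x\in G_n$, write $r=j-1/\rho(x,C)$ and put
\[
f''_j(x)=\begin{cases}
g_j(x),& r\leq0,\\
(1-r)g_j(x)+re(x),&0\leq r\leq1,\\
e(x),&1\leq r\leq2,\\
(3-r)e(x)+(r-2)a_n,&2\leq r\leq3,\\
a_n,&r\geq3.
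\end{cases}
\]
Each $f''_j$ agrees with $g_j$ near $C$, so $f$ is continuous on $X_n$.

The Borel sets $M_k=\{x\in G_n:2\leq k-1/\rho(x,C)<3\}$, $k\geq3$, partition $G_n$. Let $L_{n,k}$ be the Borel set of those $(z,y)\in L_n$ for which $k$ is the last index with $y_k\neq a_n$. Then $f(M_k)\subseteq L_{n,k}$. Moreover $f|_{M_k}$ is an embedding, because $f''_{k-1}=e$ on $M_k$. So $f$ is injective on $G_n$. By Lemmas \ref{lusin} and \ref{hole}, each $L_{n,k}\setminus f(M_k)$ is $\lambda$-Lusin, and hence so is $L_n\setminus f(G_n)$. This completes the induction.

\medskip
The interiors of the sets $X_n$ cover $X$, so $f$ is continuous. The sets $G_n\cup H_{n+1}$, $n\geq0$, partition $X$, and $f$ maps $G_n\cup H_{n+1}$ bijectively onto $L_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (c) implies (b). Also (b) implies (a), since $\ell_2(\lambda)\cong\ell_2(\lambda)^\omega$ contains a closed copy of $B(\lambda)$.

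Assume (a). Then $X$ has four disjoint closed subsets that condense onto $B(\lambda)$. Surround them by open sets $V_1,\dots,V_4$ with disjoint closures. Choose continuous $p,q:X\to\mathbb R$ such that on $\overline{V_1},\dots,\overline{V_4}$ the function $p$ takes the values $1,-1,0,0$ and $q$ takes the values $0,0,-1,1$.

Apply Proposition \ref{fill} with the convex sets $[0,\infty)$ and $(-\infty,0]$, first to $p,V_3,V_4$ and then to $q,V_1,V_2$. We obtain condensations $f,g$ of $X$ onto $\mathbb R\times E^\omega\cong\ell_2(\lambda)$. Let $\tau_1,\tau_2$ be the topologies they induce on $X$, and let $\tau'=\sup\{\tau_1,\tau_2\}\subseteq\tau$.

The $\tau'$-continuous map $\pi=(f',g'):X\to\mathbb R^2$ sends $V_1\cup V_2$ into $P$ and $V_3\cup V_4$ into $Q$, where
\begin{align*}
P&=(\{1\}\times[0,\infty))\cup(\{-1\}\times(-\infty,0]),\\
Q&=([0,\infty)\times\{-1\})\cup((-\infty,0]\times\{1\}).
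\end{align*}
These sets are closed and disjoint. So $X\setminus\pi^{-1}(Q)$ and $X\setminus\pi^{-1}(P)$ form a $\tau'$-open cover of $X$. The map $f$ is an embedding on the first set, and $g$ is an embedding on the second. Thus $\tau'$ and $\tau$ agree on both sets, and $\tau'=\tau$.
\end{proof}

\begin{remark}
The co-Lusin hypothesis cannot be omitted. Let $S\subseteq\mathbb R$ be uncountable with no continuous map onto $[0,1]$. One can take any set of size $\aleph_1$ if $\aleph_1<\cont$, and a set concentrated on the rationals otherwise. The space $B(\aleph_0)\oplus S$ satisfies (a) for $\lambda=\aleph_0$. By the Lusin--Souslin theorem, a condensation of it onto $\ell_2$ would map $S$ onto an uncountable Borel set. Such a set contains a Cantor set and so maps onto $[0,1]$, a contradiction.
\end{remark}

\section{Proof of Theorem \ref{B}}

Call a metric space \emph{thick} if each of its nonempty open subsets has weight at least $\cont$. We first treat thick spaces and then reduce the general case to them. The following lemma goes back to Dowker \cite{dow}.

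\begin{lemma}\label{cover}
Every open cover of a metric space has a locally finite open refinement with no infinite centered subfamily.
\end{lemma}

\begin{proof}
Take an open refinement $\bigcup_n\mathcal W_n$ with each $\mathcal W_n$ discrete. The countable cover $\{\bigcup\mathcal W_n:n\in\omega\}$ has a star-finite open refinement $\{O_i\}$ \cite[Section 5.2]{eng}, say with $O_i\subseteq\bigcup\mathcal W_{n(i)}$. Use the sets $O_i\cap W$, $W\in\mathcal W_{n(i)}$. A centered subfamily involves only finitely many indices $i$, and at most one set for each of them.
\end{proof}

\begin{proposition}\label{thick}
The topology of a thick complete metric space $X$ is the supremum of two compact Hausdorff topologies.
\end{proposition}

\begin{proof}
For $t\in[0,1]$, put $c_k(t)=\{t\}$ if $2^kt$ is an integer. Otherwise let $c_k(t)$ be the interval $[j2^{-k},(j+1)2^{-k}]$, $j\in\mathbb Z$, that contains $t$. Note that
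\begin{equation}\label{grid}
s\in c_k(t)\text{ and }l\geq k\quad\Longrightarrow\quad c_l(s)\subseteq c_k(t).
\end{equation}

For $k\geq1$ we construct disjoint index sets $\Gamma_k$, open sets $V_\gamma$ $(\gamma\in\Gamma_k)$, disjoint closed discrete sets $D_k\subseteq X$, and continuous maps $f^k:X\to[0,1]^{\Delta_k}$. Here $\Delta_k=\bigcup_{j\leq k}\Gamma_j$, and we write $D_{<k}=\bigcup_{j<k}D_j$. We require:
\begin{enumerate}
\item[(I)] $(V_\gamma)_{\gamma\in\Gamma_k}$ is locally finite, has no infinite centered subfamily, and consists of sets of diameter at most $1/k$;
\item[(II)] for $\gamma\in\Gamma_k$, the set $V_\gamma$ meets only finitely many $V_\beta$ with $\beta\in\Delta_{k-1}$, and $V_\gamma\cap D_{<k}$ is finite;
\item[(III)] $f^k_\gamma=0$ outside $V_\gamma$, for every $\gamma\in\Delta_k$.
\end{enumerate}
Step $k$ also produces a discrete open family $(U_d)_{d\in D_k}$ and functions $v_d$ vanishing outside $U_d$.

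\medskip
\emph{Construction of the new coordinates.}
If $k$ is odd, use Lemma \ref{cover} to choose a cover $(V_\gamma)_{\gamma\in\Gamma_k}$ of $X$ satisfying (I) and (II). Choose continuous $g_\gamma:X\to[0,1]$ vanishing outside $V_\gamma$ such that the sets $g_\gamma^{-1}(1)$, $\gamma\in\Gamma_k$, cover $X$.

If $k$ is even, let $\Gamma_k$ be a copy of $D_{k-1}$, and put $V_d=U_d$ and $g_d=\min\{1,2v_d\}$.

In both cases put $g_\gamma=f^{k-1}_\gamma$ for $\gamma\in\Delta_{k-1}$, and let $g=(g_\gamma)_{\gamma\in\Delta_k}$.

\medskip
\emph{Construction of $D_k$ and $f^k$.}
For $x\in X$ define $\sigma_k(x)=\prod_{\gamma\in\Delta_k}I_\gamma(x)$, where
\[
I_\gamma(x)=\begin{cases}[0,1],&\text{if $k$ is odd, $\gamma\in\Gamma_k$ and $g_\gamma(x)>0$},\\
c_k(g_\gamma(x)),&\text{otherwise.}\end{cases}
\]
This is a finite-dimensional box containing $g(x)$, and $I_\gamma(x)=\{0\}$ exactly when $g_\gamma(x)=0$. By local finiteness, each $x$ has a neighbourhood on which $\sigma_k$ takes finitely many values, all of which contain $\sigma_k(x)$.

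Only finitely many boxes have a given finite set of nonzero coordinates. An infinite strictly increasing chain of values of $\sigma_k$ would therefore give an infinite centered subfamily of $(V_\gamma)_{\gamma\in\Delta_k}$, contrary to (I). So every value of $\sigma_k$ is contained in a maximal value. For maximal $\sigma$, the sets $X_\sigma=\{x:\sigma_k(x)=\sigma\}$ are nonempty, open and disjoint, and they form a locally finite family.

Since $X$ is thick, $X_\sigma\setminus D_{<k}$ is nonempty and contains a metrically discrete set $D_\sigma$ of cardinality $\cont$. Choose a map $d\mapsto y_d$ of $D_\sigma$ onto $\sigma$ that takes every value at least twice. The set $D_k=\bigcup_\sigma D_\sigma$ is closed and discrete.

Choose a discrete family of open sets $U_d\ni d$ $(d\in D_k)$ of diameter at most $1/(k+1)$. We require that $U_d\subseteq X_\sigma\setminus D_{<k}$ for $d\in D_\sigma$, and that $U_d$ meet only finitely many $V_\gamma$, $\gamma\in\Delta_k$. This ensures (I) and (II) at the next step if that step is even. Take continuous $v_d:X\to[0,1]$ vanishing outside $U_d$, with $v_d(d)=1$, and put $u_d=\max\{0,2v_d-1\}$. Define
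\[
f^k(x)=g(x)+\sum_{d\in D_k}u_d(x)\bigl(y_d-g(x)\bigr).
\]
By convexity, $f^k(x)\in\sigma_k(x)$, which gives (III). Also $f^k(d)=y_d$ for $d\in D_k$, and $f^k=g$ on $D_{<k}$.

\medskip
\emph{The limit map.}
Let $\Gamma=\bigcup_k\Gamma_k$. For $\gamma\in\Delta_{l-1}$ we have $f^l_\gamma(x)\in c_l(f^{l-1}_\gamma(x))$. Hence $f_\gamma=\lim_lf^l_\gamma$ exists uniformly, and the values $0$ and $1$ of $f^{l-1}_\gamma$ are never changed afterwards. In particular $f_\gamma=0$ outside $V_\gamma$. By \eqref{grid} and the construction, the continuous map $f=(f_\gamma):X\to[0,1]^\Gamma$ satisfies
\begin{equation}\label{limit}
f(x)|_{\Delta_k}\in\sigma_k(x)\quad(x\in X),\qquad f(d)|_{\Delta_k}=y_d\quad(d\in D_k).
\end{equation}

For every $x$ and every odd $k$ there is $\gamma\in\Gamma_k\cup\Gamma_{k+1}$ with $f_\gamma(x)=1$. Indeed, if $u_d(x)=0$ for all $d\in D_k$, then $f^k(x)=g(x)$ has a coordinate in $\Gamma_k$ equal to $1$. If $u_d(x)>0$, then at step $k+1$ we have $g_d(x)=1$ and $I_d(x)=\{1\}$. In either case $\{f_\gamma>0\}$ is a neighbourhood of $x$ of diameter at most $1/k$. So $f$ is an embedding.

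\medskip
\emph{The remainder.}
Let $K$ be the closure of $f(X)$ in $[0,1]^\Gamma$, and let $R=K\setminus f(X)$. Take $y\in R\setminus\{0\}$ and a net $(x_i)$ with $f(x_i)\to y$. If $y_\gamma>0$, the net is eventually in $V_\gamma$. If the support of $y$ met infinitely many $\Gamma_k$, the net would be Cauchy, and completeness would give $y\in f(X)$. So there is a largest $k=k(y)$ such that $y_{\gamma_0}>0$ for some $\gamma_0\in\Gamma_k$. By (I), the support of $y$ is finite. By (II), the set
\[
S=\operatorname{supp}y\cup\{\beta\in\Delta_{k-1}:V_\beta\cap V_{\gamma_0}\neq\emptyset\}
\]
is finite too.

The boxes $\sigma_k(x)$, $x\in V_{\gamma_0}$, have only finitely many projections to $[0,1]^S$, and these projections are closed. By \eqref{limit}, $y|_S$ lies in the projection of $\sigma_k(x)$ for some $x\in V_{\gamma_0}$. For $\beta\in\Delta_k\setminus S$, the $\beta$th factor of this box contains $0$. Indeed, if $k$ is odd and $\beta\in\Gamma_k$, the factor is $\{0\}$ or $[0,1]$. In all other cases $V_\beta\cap V_{\gamma_0}=\emptyset$, so it is $\{0\}$. Thus $y|_{\Delta_k}\in\sigma_k(x)$.

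Consequently there are distinct points $d_1(y),d_2(y)\in D_k$ such that
\[
f(d_i(y))|_{\Delta_k}=y|_{\Delta_k}\qquad(i=1,2).
\]
If $0\in R$, choose distinct $d_1(0),d_2(0)\notin\bigcup_kD_k$, which is possible by the Baire category theorem. Both maps $d_i:R\to X$ are injective, because for $y\ne0$ the point $d_i(y)$ determines $k(y)$ and then $y$.

\medskip
\emph{The two quotients.}
Let $\sim_i$ be the equivalence relation on $K$ whose nontrivial classes are the pairs $\{y,f(d_i(y))\}$, $y\in R$. Fix $\gamma\in\Gamma_l$. If $y\neq0$ and $y_\gamma\neq f_\gamma(d_i(y))$, then $k(y)<l$. Hence $y_\gamma=0$ and $d_i(y)\in V_\gamma\cap D_{<l}$. By (II), this happens for only finitely many $y$.

So each open set $\{(y,y')\in K^2:y_\gamma\neq y'_\gamma\}$ contains only finitely many pairs of $\sim_i$. These sets cover the complement of the diagonal, so $\sim_i$ is closed in $K^2$. Therefore $K_i=K/{\sim_i}$ is compact Hausdorff. Each class meets $f(X)$ exactly once, so the induced map $X\to K_i$ is a condensation.

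Finally, $d_1(y)\neq d_2(y)$ for all $y\in R$. So the map $K\to K_1\times K_2$ is injective, and hence an embedding. Thus the two condensations together generate the topology of $X$.
\end{proof}

\begin{proposition}\label{reduce}
Every complete metric space $X$ of weight $\lambda\geq\cont$ condenses onto a thick completely metrizable space.
\end{proposition}

\begin{proof}
For $\lambda=\cont$ use Theorem \ref{A}. Let $\lambda>\cont$, and regard $X$ as a metric subspace of a Banach space $L$.

Let $O$ be the union of all open subsets of $X$ of weight at most $\cont$. Take a point-finite open cover of $O$ by subsets of cardinality at most $\cont$, and merge members that are joined by finite chains of intersecting members. This partitions $O$ into nonempty open sets of cardinality at most $\cont$. Call these sets, and also the singletons of $X\setminus\overline O$, \emph{blocks}. The union $G$ of all blocks is open and dense in $X$.

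\medskip
\emph{Construction of discrete sets.}
We choose a compact set $C\subseteq X\setminus O$. For $n=0$ only (Case 1), or for all $n\geq0$ (Case 2), we also choose a finite open family $\mathcal R_n$ with union $N_n$, a cardinal $\kappa_n\geq\cont$, and sets $D_{n,R}$ $(R\in\mathcal R_n)$. They will have these properties:
\begin{enumerate}
\item[(i)] $\mathcal R_0=\{X\}$, and for $n\geq1$ the family $\mathcal R_n$ is a cover of $C$ by balls of radius $1/n$ with centres in $C$;
\item[(ii)] each block in $O$ has a largest $n$ for which it lies in $N_n$, and each $n$ arises in this way from at most $\kappa_n$ blocks;
\item[(iii)] $D_{n,R}\subseteq(R\cap G)\setminus C$ is closed and discrete in $X$ and has cardinality $\kappa_n$, and every block meeting it lies in $N_n$;
\item[(iv)] the sets $D_{n,R}$ are disjoint, and their union $D$ meets each block at most once.
\end{enumerate}

\emph{Case 1: $X$ has a closed discrete subset of cardinality $\lambda$.}
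Put $C=\emptyset$ and $\kappa_0=\lambda$. Expand the given subset to a discrete open family, and choose a point of $G$ in each member. Since $\lambda>\cont$, we can keep $\lambda$ of these points that lie in distinct blocks. They form $D_{0,X}$.

\emph{Case 2: there is no such subset.}
Then $\lambda=\sup_n\lambda_n$ for some infinite cardinals $\lambda_n<\lambda$. There is no locally finite sequence of open sets $U_n$ with $w(U_n)>\lambda_n$, since metrically discrete subsets of the $U_n$ would combine into a closed discrete set of cardinality $\lambda$. It follows that the closed set
\[
C=\{x:\text{every neighbourhood of $x$ has weight }\lambda\}
\]
is compact, and hence nowhere dense.

Every closed set $F$ disjoint from $C$ has weight less than $\lambda$. To see this, cover $F$ by a locally finite family of nonempty open sets of weight less than $\lambda$. The family has fewer than $\lambda$ members by the case assumption. Their weights are bounded below $\lambda$ by the previous paragraph. In particular, $C\neq\emptyset$.

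Choose $\mathcal R_n$ as in (i), and put $\kappa_n=\cont+w(X\setminus N_{n+1})<\lambda$. At most $\kappa_n$ blocks in $O$ meet $X\setminus N_{n+1}$, and $O\cap C=\emptyset$. So (ii) holds.

Choose the sets $D_{n,R}$ one at a time, in order of increasing $n$. At each step exclude the blocks already used and the blocks in $O$ that are not contained in $N_n$. This excludes fewer than $\lambda$ points. The set $(R\cap G)\setminus C$ is dense in $R$ and so has weight $\lambda$. It therefore contains metrically discrete sets of all cardinalities below $\lambda$. A sufficiently large one contains $\kappa_n$ points in distinct blocks that have not been excluded. This gives (iii) and (iv).

\medskip
\emph{Grouping the blocks.}
In both cases, $D$ accumulates only at points of $C$. Put
\[
M=O\cup D,\qquad A=(\overline O\setminus O)\cup C,\qquad Y=M\cup A.
\]
Then $A$ and $Y$ are closed, $A\cap M=\emptyset$, and $M$ is the topological sum of the blocks it contains.

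Give level $n$ to each block that meets some $D_{n,R}$. Give the other blocks of $M$ the level supplied by (ii). Divide the blocks of level $n$ into $\kappa_n$ groups. Each group is to consist of $\cont$ blocks meeting $D_{n,R}$ for each $R\in\mathcal R_n$, together with at most one other block. Let $M_\alpha$ be the unions of the groups, over all levels. Each $M_\alpha$ has weight $\cont$ and is open in $Y$, so it is completely metrizable.

For each $n$ choose open sets $W_{n,R}\supseteq D_{n,R}$ $(R\in\mathcal R_n)$ with pairwise disjoint closures and with $\overline{W_{n,R}}\subseteq R\setminus A$.

\medskip
\emph{Construction of the map on $Y$.}
Let $E=\ell_2(\cont)$, and let $M_\alpha$ have level $n$. Apply Proposition \ref{fill} to $M_\alpha$, with $\cont$ in place of $\lambda$ and with the following data.
\begin{itemize}
\item The open sets are $W_{n,R}\cap M_\alpha$, $R\in\mathcal R_n$. Each contains the closed discrete set $D_{n,R}\cap M_\alpha$, of cardinality $\cont=|B(\cont)|$.
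\item The convex sets are the closed convex hulls of $R\cap M_\alpha$ in $L$. Their union $Z_\alpha$ contains $M_\alpha$, and $p$ is the inclusion.
\item The embedding is $b(x)=e_\alpha(x)/\rho(x,A)$. Here $e_\alpha$ embeds $M_\alpha$ in the unit sphere of $E$, and $\rho(x,\emptyset)=1$.
\end{itemize}
We obtain a condensation $f_\alpha:M_\alpha\to Z_\alpha\times E^\omega$.

Let $L'$ be the $\ell_1$-sum of $L$ and of copies $E_\alpha$ of $E$. Let $\theta_\alpha$ embed $E^\omega$ in the unit sphere of $E_\alpha$. Then
\[
j_\alpha(z,y)=z+\frac{\theta_\alpha(y)}{n+1+\|y_0\|}
\]
is an embedding of $Z_\alpha\times E^\omega$ in $L'$. Define $h:Y\to L'$ to be the identity on $A$ and $j_\alpha\circ f_\alpha$ on $M_\alpha$. The $E_\alpha$-coordinate of $h$ is nonzero exactly on $M_\alpha$. Hence $h$ is injective, and $h(M)$ is the topological sum of copies of the spaces $Z_\alpha\times E^\omega$.

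We check continuity at the points of $A$. Let $x$ lie in a group of level $n$. If $x\notin\bigcup_RW_{n,R}$, then $\|h(x)-x\|\leq\rho(x,A)$. If $x\in W_{n,R}$ and $n\geq1$, then $x$ and $f'_\alpha(x)$ lie in a convex set of diameter at most $2/n$, so $\|h(x)-x\|\leq3/n$. For each $n$, the closure of $\bigcup_RW_{n,R}$ misses $A$. Therefore $\|h(x)-x\|\to0$ as $x$ tends to a point of $A$, and $h$ is continuous.

\medskip
\emph{Construction of the map on $X$.}
Extend $h$ to a continuous map $X\to L'$. Let $e$ embed $X$ in the unit sphere of $\ell_2(\lambda)$, and put
\[
h^*(x)=\bigl(h(x),\rho(x,Y)e(x)\bigr).
\]
This is a continuous injection, and it is an embedding on $X\setminus Y$. Its image $X'$ is the union of the three completely metrizable sets $h^*(A)$, $h^*(M)$ and $h^*(X\setminus Y)$. Each of them is a $G_\delta$-set in $L'\times\ell_2(\lambda)$, so $X'$ is completely metrizable.

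Let $U\subseteq X'$ be nonempty and open, with preimage $U_0$. If $U_0$ meets $O$, then $U$ contains a copy of a nonempty open subset of some $Z_\alpha\times E^\omega$. So $w(U)\geq\cont$. Otherwise $U_0$ misses $\overline O$ and has no isolated points. Since $C$ is nowhere dense and $D$ is discrete, $U_0\setminus Y$ is a nonempty open set disjoint from $O$. It has weight greater than $\cont$ and embeds in $U$. Thus $X'$ is thick.
\end{proof}

For weights below $\cont$ we adapt the usual proof of Sierpi\'nski's theorem on countable partitions of continua.

\begin{proposition}\label{small}
If $\aleph_0\leq\lambda<\cont$, some complete metric space of weight $\lambda$ has no condensation onto a compact Hausdorff space.
\end{proposition}

\begin{proof}
Let $a=(0,0)$, $b=(1,0)$ and $I_n=[0,1]\times\{1/n\}$. The set $X_0=\{a,b\}\cup\bigcup_{n\geq1}I_n$ is a $G_\delta$-set in the plane. So $X=X_0\oplus D(\lambda)$ is completely metrizable and has weight $\lambda$.

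Suppose that $f$ condenses $X$ onto a compact Hausdorff space $K$. Enumerate the disjoint compact sets $\{f(a)\},\{f(b)\},f(I_1),f(I_2),\dots$ as $F_0,F_1,\dots$. Then $|K\setminus\bigcup_nF_n|=\lambda$. Call a nondegenerate subcontinuum of $K$ \emph{spread} if it lies in no $F_n$. A cluster point of the sequence $(f(I_n))$ in the Vietoris hyperspace of $K$ is a continuum containing $f(a)$ and $f(b)$. So a spread continuum exists.

Let $P$ be spread. By Urysohn's lemma and connectedness, every nonempty relatively open subset of $P$ has at least $\cont$ points. Hence, for each $n$, the set $P\setminus F_n$ meets some $F_m$.

Suppose that $x\in P\cap F_m$ and that $N$ is a closed neighbourhood of $F_m$ with $P\not\subseteq N$. By the boundary bumping theorem, the component of $x$ in $P\cap N$ meets the boundary of $N$. It thus meets both $F_m$ and its complement, so it is spread.

Given $n$, apply this with $m\neq n$ and $N\cap F_n=\emptyset$. We get a spread $P'\subseteq P\setminus F_n$. The continuum $P'$ meets two different sets $F_m$. Using disjoint closed neighbourhoods of these, we get two disjoint spread subcontinua of $P\setminus F_n$. Repeating this along a binary tree produces $\cont$ points outside $\bigcup_nF_n$, a contradiction.
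\end{proof}

Theorem \ref{B} follows from Propositions \ref{thick}, \ref{reduce} and \ref{small}.

\section{Proof of Theorem \ref{C}}

In the next two lemmas, $\mu$ is an uncountable cardinal such that
\begin{equation}\label{mu}
\operatorname{cf}\mu=\omega\qquad\text{and}\qquad\nu^{\aleph_0}<\mu\ \text{ for all }\nu<\mu .
\end{equation}
We write $B=B(\mu)$ and $\chi=|B|=\mu^{\aleph_0}$. The first lemma is a version for two maps of Stone's perfect set theorem \cite{stone}.

\begin{lemma}\label{perfect}
Let $Y$ be a complete metric space of weight at most $\mu$. Let $h_1,h_2$ be continuous maps of $Y$ into metric spaces, both injective on a set $W\subseteq Y$ with $|W|>\mu$. Then there is a continuous $j:B\to Y$ such that $h_1\circ j$ and $h_2\circ j$ are closed embeddings.
\end{lemma}

\begin{proof}
After deleting at most $\mu$ points of $W$, we may assume that every open set meeting $W$ meets it in more than $\mu$ points. Let $U$ be such an open set, and let $\kappa<\mu$ be infinite.

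A metric space with more than $\nu^{\aleph_0}$ points has a metrically discrete subset of cardinality $\nu$. By \eqref{mu}, we can therefore choose $(\kappa^{\aleph_0})^+$ points of $U\cap W$ whose $h_1$-image is metrically discrete. Among them we can choose $\kappa$ points whose $h_2$-image is metrically discrete. Small neighbourhoods of these points give $\kappa$ open sets that meet $W$, have closures in $U$, and whose images under each $h_i$ form a discrete family.

Apply this with $\kappa=\aleph_0$. Then apply it inside the $n$th resulting set with $\kappa=\kappa_n$, where $\kappa_n<\mu$ and $\sup_n\kappa_n=\mu$. We obtain $\mu$ open sets with the same properties and with diameters as small as we wish.

By recursion, choose open sets $U_s$ $(s\in\mu^{<\omega})$ meeting $W$ such that $\overline{U_{s^\frown\alpha}}\subseteq U_s$, $\operatorname{diam}U_{s^\frown\alpha}\leq2^{-|s|}$, and $(h_i(U_{s^\frown\alpha}))_{\alpha<\mu}$ is discrete for $i=1,2$. Let $j(b)$ be the unique point of $\bigcap_nU_{b|n}$. Then $j$ is continuous. For each $n$, the family $(h_i(U_s))_{|s|=n}$ is discrete. Hence $h_i\circ j$ is injective, and convergence of $h_i(j(b_k))$ implies convergence of $b_k$. So $h_i\circ j$ is a closed embedding.
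\end{proof}

In particular, a closed subset of $B$ with more than $\mu$ points contains a closed copy of $B$, and so has $\chi$ points.

Bernstein's enumeration argument is not available for the next lemma, since $B$ may have more than $\chi$ closed subsets. We use instead the argument which shows that the ideal of small subsets of a cardinal is not precipitous (see \cite{gjm} and \cite[Chapter 22]{jech}).

\begin{lemma}\label{thin}
There is a set $T\subseteq B$ with $|T|=\chi$ such that every closed subset of $B$ contained in $T$ has at most $\mu$ points.
\end{lemma}

\begin{proof}
Suppose not. Then every set of cardinality $\chi$ contains a closed subset of $B$ with more than $\mu$ points. We can take this subset to have arbitrarily small diameter, and it has cardinality $\chi$.

Well-order $B$. For $x\in P\subseteq B$, let $o_P(x)$ be the order type of $\{y\in P:y<x\}$. Put $P'=\{x\in P:o_P(x)\text{ is a successor ordinal}\}$. Then $|P'|=|P|$ for infinite $P$. If $o_P(x)=\xi+1$, then $o_{P'}(x)=\xi$.

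Starting with $P_0=B$, choose closed sets $P_{n+1}\subseteq P_n'$ of cardinality $\chi$ and diameter at most $2^{-n}$. By completeness there is $x\in\bigcap_nP_n$. Then $o_{P_{n+1}}(x)\leq o_{P_n'}(x)<o_{P_n}(x)$ for every $n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Sufficiency was proved in \cite{op}. It also follows from Theorems \ref{A} and \ref{B}.

Let $\lambda<\lambda^{\aleph_0}$. By Proposition \ref{small}, we may assume $\lambda>\cont$. Let $\mu$ be the least cardinal with $\mu^{\aleph_0}>\lambda$. Then $\cont<\mu\leq\lambda<\chi=\mu^{\aleph_0}$. For $\nu<\mu$ we have $(\nu^{\aleph_0})^{\aleph_0}\leq\lambda$, so $\nu^{\aleph_0}<\mu$. If $\mu$ had uncountable cofinality, this would give $\mu^{\aleph_0}=\mu$. Thus \eqref{mu} holds.

\medskip
\emph{Case 1: $\mu=\lambda$.}
Let $X\subseteq B$ be the set of eventually zero sequences. It has weight $\mu$, and each of its nonempty open subsets has cardinality $\mu$. Suppose that $f$ condenses $X$ onto a compact Hausdorff space $K$. Write $K=\bigcup_nK_n$ with $|K_n|<\mu$.

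For each $n$, every nonempty open $U\subseteq X$ contains a nonempty open $U'$ with $\overline{f(U')}\cap K_n=\emptyset$. Otherwise, by regularity of $K$ and first countability of $X$, each point of $f(U)$ would be the limit of a sequence in $K_n$. This would give $\mu=|U|\leq|K_n|^{\aleph_0}<\mu$.

So there are decreasing nonempty open sets $U_n$ with $\overline{f(U_n)}\cap K_n=\emptyset$. Then $\bigcap_n\overline{f(U_n)}=\emptyset$, contrary to compactness.

\medskip
\emph{Case 2: $\mu<\lambda$.}
Now $\mu^+\leq\lambda<\chi$. Take $T$ from Lemma \ref{thin} and any $S\subseteq B$ with $|S|=\mu^+$. Put
\[
X_0=B^2\setminus(S\times T),\qquad X=X_0\oplus D(\lambda).
\]
Then $w(X)=\lambda$. We claim that
\begin{equation}\label{claim}
F\text{ closed in }B^2,\quad|F\cap X_0|<\chi\quad\Longrightarrow\quad|F|\leq\mu .
\end{equation}
If $|F|>\mu$, then $F$ contains a closed copy of $B\cong B^2$. Hence it contains $\chi$ disjoint closed copies of $B$, and one of them, $F'$, lies in $S\times T$. The first projection of $F'$ has at most $\mu$ points, since otherwise it would have $\chi>|S|$ points by Lemma \ref{perfect}. Each vertical section of $F'$ has at most $\mu$ points by the choice of $T$. So $|F'|\leq\mu$, a contradiction. This proves \eqref{claim}. In particular, $X_0$ is dense in $B^2$.

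Suppose that $f$ condenses $X$ onto a compact Hausdorff space $K$. Let $\Phi$ be the closure in $B^2\times K$ of the graph of $f|_{X_0}$, and put
\[
R=\{(z,x)\in B^2\times X:(z,f(x))\in\Phi\}.
\]
This set is closed in $B^2\times X$. Since $f$ is a continuous injection and $K$ is Hausdorff,
\begin{equation}\label{diag}
(z,x)\in R,\quad z\in X_0\quad\Longrightarrow\quad x=z .
\end{equation}
Since $X_0$ is dense and $K=f(X)$ is compact, we can choose for each $z\in B^2$ a point $\varphi(z)\in X$ with $(z,\varphi(z))\in R$. By \eqref{diag}, each closed set $\{z:(z,x)\in R\}$ meets $X_0$ at most once. So, by \eqref{claim}, every fibre of $\varphi$ has at most $\mu$ points.

It follows that $|\varphi^{-1}(D(\lambda))|\leq\lambda<|T|$. Choose $t\in T$ with $\varphi(S\times\{t\})\subseteq X_0$. Then $\varphi$ has no fixed point in $S\times\{t\}$. So there are $\varepsilon>0$ and a set $S'\subseteq S\times\{t\}$ of cardinality $\mu^+$ on which $\varphi$ is injective and $\rho(z,\varphi(z))\geq\varepsilon$.

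Let $Y$ be the closure in $B^2\times B^2$ of the graph of $\varphi|_{S'}$. Apply Lemma \ref{perfect} to the two projections of $Y$. We get closed embeddings $j_1,j_2:B\to B^2$ with $(j_1(b),j_2(b))\in Y$ for all $b\in B$. In particular, $j_1(b)\in B\times\{t\}$ and $j_1(b)\neq j_2(b)$.

If $j_2(b)\in X_0$, then $(j_1(b),j_2(b))\in R$, because $R$ is closed. By \eqref{diag}, $j_1(b)\notin X_0$, so $j_1(b)\in S\times\{t\}$. This is possible for at most $\mu^+$ points $b$. Thus the closed set $j_2(B)$ has $\chi$ points, of which at most $\mu^+<\chi$ lie in $X_0$. This contradicts \eqref{claim}.
\end{proof}

Lemma \ref{perfect} also turns Theorem \ref{A} into a criterion in terms of cardinality.

\begin{corollary}\label{card}
Let $\lambda$ be uncountable, with $\nu^{\aleph_0}\leq\lambda$ for all $\nu<\lambda$. An absolute Borel space $X$ of weight $\lambda$ condenses onto a Banach space if and only if $|X|=\lambda^{\aleph_0}$. In that case its topology is the supremum of two topologies homeomorphic to $\ell_2(\lambda)$.
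\end{corollary}

\begin{proof}
We have $\lambda\leq|X|\leq\lambda^{\aleph_0}$, and the cardinality $\kappa$ of a Banach space satisfies $\kappa^{\aleph_0}=\kappa$. This gives necessity.

Let $|X|=\lambda^{\aleph_0}$. If $\lambda^{\aleph_0}=\lambda$, then condition (a) of Theorem \ref{A} holds, as noted in Section 2. Otherwise $\mu=\lambda$ satisfies \eqref{mu}. Apply Lemma \ref{perfect} with $h_1=h_2$ a condensation of a closed subset of $B(\lambda)$ onto $X$. We get a closed copy of $B(\lambda)$ in $X$, so (a) holds again.
\end{proof}

The Singular Cardinals Hypothesis implies that $\nu^{\aleph_0}\leq\max\{\cont,\nu^+\}$ for all $\nu$ \cite{jech}. So we obtain the following.

\begin{corollary}
Assume the Singular Cardinals Hypothesis. An absolute Borel space $X$ of weight at least $\cont$ condenses onto a Banach space if and only if $|X|^{\aleph_0}=|X|$.
\end{corollary}

\end{document}
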